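# Optimal regularity for linear eigenvalue statistics of heat kernel random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $U_t$ be Brownian motion on the unitary group $\mathbb U_N$. Kemp conjectured that $\operatorname{Var}\operatorname{Tr}f(U_t)$ stays bounded as $N\to\infty$ whenever $f\in H^p$ with $p>1/2$. We prove this at the endpoint $p=1/2$, with an absolute constant, for every $N$, every time and every deterministic starting point. The same bound holds for the GUE with an arbitrary external source, and for the log singular values under the heat kernel on $\mathbb{GL}_N$. For every $t>0$ we deduce the central limit theorem for all $f\in H^{1/2}$, the strong law for all $f\in L^2$, and the exact order of the variance on every $H^p$, $p\ge0$. The exponents in these results are sharp.

## 1. Introduction

### 1.1 Setting

Equip $\mathfrak u_N$ and the Hermitian matrices with the inner product $N\operatorname{Tr}(XY^*)$. Let $U_t$ be the associated Brownian motion on $\mathbb U_N$ started at $I$. Its law is the heat kernel measure $\rho^N_t$ of [K]. Let $W_t$ be Hermitian Brownian motion started at $0$, so that $\mathbb E|(W_t)_{jk}|^2=t/N$. We consider two models, each with a deterministic starting point $X_0$.

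* **(U)** $X_t=X_0U_t$ with $X_0$ unitary. Here $\lambda_1,\dots,\lambda_N\in S=\mathbb R/2\pi\mathbb Z$ are the eigenangles of $X_t$, and $M=N(1+t^{-1/2})$.
* **(H)** $X_t=X_0+W_t$ with $X_0$ Hermitian. Here $\lambda_1,\dots,\lambda_N\in S=\mathbb R$ are the eigenvalues of $X_t$, and $M=Nt^{-1/2}$.

Write $\mathcal N(f)=\sum_jf(\lambda_j)$ and $\mathcal N^\circ(f)=\mathcal N(f)-\mathbb E\mathcal N(f)$. Let $\hat f(k)=\frac1{2\pi}\int_Sf(x)e^{-ikx}dx$. On the circle, $\int dk$ means the sum over $k\in\mathbb Z$. Put $\|f\|^2_{H^p}=\int(1+k^2)^p|\hat f(k)|^2dk$ and
$$
[f]^2=\int|k||\hat f(k)|^2dk=\frac1{4\pi^2}\int_S\int_{\mathbb R}\frac{|f(x)-f(y)|^2}{(x-y)^2}\,dy\,dx .
$$
The double integral also defines $[f]$ for functions of any other period, and it is invariant under dilations.

### 1.2 Previous results

The empirical eigenvalue measure of $U_t$ converges to Biane's measure $\nu_t$, which has a bounded density [Bi1]. Kemp's first main theorem [K, Theorem 1.2] bounds $\operatorname{Var}(\mathcal N(f)/N)$ by $O(N^{-2})$ for Lipschitz $f$, and by $O(N^{1-2p})$ for $f\in H^p$ with $1<p<3/2$. He conjectured the bound $O(N^{-2})$ for all $p>1/2$.

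Lévy and Maïda [LM, Theorem 2.6] proved that $\mathcal N^\circ(f)$ converges in law to a centered Gaussian with variance $\sigma_t(f)$ when $f$ is real and $f'$ is Lipschitz. They extended the quadratic form $\sigma_t$ to $H^{1/2}$ for large $t$. They also suggested that the largest admissible space of test functions might depend on $t$ when $t\le4$. For Haar measure, Diaconis and Evans [DE] proved the central limit theorem on $H^{1/2}$, using the identity
$$\operatorname{Var}\mathcal N(f)=\sum_k\min(|k|,N)|\hat f(k)|^2 .$$

Later work on $U_t$ gave strong convergence [CDK], Wasserstein rates [MM], rigidity up to factors $N^\varepsilon$ [AL], and an exact formula for the variance of a single trace $\operatorname{Tr}U_t^k$ [FKLZ]. To my knowledge, Kemp's variance conjecture has remained open.

For singular values on $\mathbb{GL}_N$, [K, Theorem 1.5] requires ultra-analytic test functions, and [CK] proves a central limit theorem for trace polynomials. Convergence of the complex eigenvalues was proved in [BCKP]. We do not study those here.

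For Hermitian models, the question of minimal regularity goes back to Johansson [J1]. Sosoe and Wong [SW] have results at the $H^{1/2}$ level for the undeformed GUE, based on Hermite asymptotics. Landon and Sosoe [LS] reach $H^{1/2+\varepsilon}$ for smooth Wigner matrices, and Zhang [Z] does so for Gaussian $\beta$-ensembles. Both results concern functions supported in the bulk. The results for general deformations in [DF] require more than one derivative.

### 1.3 New results

**Theorem 1.** There is an absolute constant $C$ such that, in both models, for all $N\ge1$, $t>0$, $X_0$ and $f\in L^2(S)$,
$$
\operatorname{Var}\mathcal N(f)\le C\int\min(|k|,M)\,|\hat f(k)|^2\,dk\le C[f]^2. \tag{1}
$$
Moreover,
$$
\mathbb E\mathcal N(|f|)\le CM\|f\|_1,\qquad
\mathbb E|\mathcal N^\circ(f)|^4\le C\big(M\|f\|_4^4+M^2\|f\|_2^4\big). \tag{2}
$$

Nothing is assumed about the spectrum of $X_0$ or the support of $f$, so edges, cusps and outliers are all covered. For example, the number of eigenvalues in any arc or interval $I$ has variance at most $C\log(2+M|I|)$. In model (H), the first bound in (2) is the known Wegner estimate; see [APSSS].

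**Theorem 2.** Fix $t>0$, $\theta\in\mathbb R$ and a real $f\in H^{1/2}(S)$. In both models,
$$
\lim_{N\to\infty}\ \sup_{X_0}\Big|\mathbb Ee^{i\theta\mathcal N^\circ(f)}-e^{-\theta^2\operatorname{Var}\mathcal N(f)/2}\Big|=0 .
$$

**Theorem 3.** Consider the heat kernel on $\mathbb U_N$, that is, model (U) with $X_0=I$. Fix any $t>0$.

**(a)** For each $p\ge0$, with constants depending only on $t$ and $p$,
$$\sup_{\|f\|_{H^p}\le1}\operatorname{Var}\big(\mathcal N(f)/N\big)\asymp N^{-1-\min(2p,1)}.$$

**(b)** The form $\sigma_t$ extends continuously to $H^{1/2}$. For every real $f\in H^{1/2}$, $\operatorname{Var}\mathcal N(f)\to\sigma_t(f)$, and $\mathcal N^\circ(f)$ converges in law to a centered Gaussian with that variance. For each $0\le p<1/2$, there is a real $f\in H^p$ for which $\mathcal N^\circ(f)$ is not tight.

**(c)** For every $f\in L^2$ and every coupling of the matrices of different sizes, $\mathcal N(f)/N\to\int f\,d\nu_t$ almost surely. For independent matrices, this fails for some $f\in\bigcap_{q<2}L^q$.

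Part (a) proves Kemp's conjecture and includes the endpoint. Part (b) answers the question of Lévy and Maïda within the Sobolev scale: the threshold is $1/2$ at every time, including the critical time $t=4$.

For $s>t/2>0$, let $Z\in\mathbb{GL}_N$ have the heat kernel law $\mu^N_{s,t}$ of [K]. This is the time-one law of the diffusion started at $I$ with generator
$$\tfrac12\big(s-\tfrac t2\big)\sum_X\partial_X^2+\tfrac t4\sum_X\partial_{iX}^2,$$
where $X$ runs over an orthonormal basis of $\mathfrak u_N$ and the derivatives are left invariant.

**Theorem 4.** Let $\lambda_j$ be the logarithms of the eigenvalues of $ZZ^*$. Then (1) and (2) hold with $S=\mathbb R$ and $M=N/\sqrt{2t}$. Suppose that $f$ is real, locally in $H^{1/2}$, and satisfies $|f(y)|\le e^{cy^2}$ for some $c>0$ and all large $|y|$. Then $\operatorname{Var}\mathcal N(f)$ has a finite limit, and $\mathcal N^\circ(f)$ converges in law to a centered Gaussian with that variance.

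If $g$ is in Kemp's ultra-analytic class, the real and imaginary parts of $g(e^y)$ satisfy these hypotheses.

### 1.4 Method

We prove a pointwise, non-asymptotic bound on the correlation kernel. We start from the double contour formula of Brézin–Hikami [BH] and Johansson [J2], in a Christoffel–Darboux form as in [BK]. Its saddle points lie on Biane's curve [Bi2].

The proof rests on two facts that hold for every initial spectrum. First, Biane's curve is a chord-arc curve with an absolute constant. Second, a vertical line and a hyperbola always serve as descent contours. Together they reduce (1) to the invariance of $H^{1/2}$ under quasisymmetric changes of variable [BA, NS]. For the general link between chord-arc curves and $H^{1/2}$, see [WZ].

Throughout, $\lesssim$ and $\gtrsim$ hide absolute constants only.

## 2. The correlation kernel

Until the last step of Section 5, assume that $X_0$ has distinct eigenvalues. Multiply all eigenvalues or eigenangles by $\sqrt{N/t}$, and call the rescaled initial points $a_1,\dots,a_N$.

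* In model (U), put $L=2\pi\sqrt{N/t}$, $\operatorname{sn}z=\frac L\pi\sin\frac{\pi z}L$ and $\mathcal A=\{a_j+nL:1\le j\le N,\ n\in\mathbb Z\}$.
* In model (H), put $L=\infty$, $\operatorname{sn}z=z$ and $\mathcal A=\{a_1,\dots,a_N\}$. Sums over $n$ then contain only the term $n=0$, with $nL=0$.

Let $\gamma$ be the standard Gaussian density, and set
$$
P(u)=\prod_j\operatorname{sn}(u-a_j),\qquad q_j(y)=\sum_n(-1)^{(N-1)n}\gamma(y-a_j-nL).
$$
The rescaled points have joint density proportional to
$$
\prod_{j<k}\operatorname{sn}(y_j-y_k)\,\det[q_j(y_k)]. \tag{3}
$$
This is classical; see [J2] for (H) and [FKLZ, §2] for (U).

Let $\zeta,\zeta'$ be independent standard Gaussians, and define
$$
e_j(u)=\frac{P(u)}{P'(a_j)\operatorname{sn}(u-a_j)},\qquad p_j(x)=\mathbb E\,e_j(x+i\zeta).
$$
In (H), these functions are polynomials of degree less than $N$. In (U), they lie in the span of $e^{2\pi ilx/L}$, $l=-\frac{N-1}2,\dots,\frac{N-1}2$. Integrating over $\mathbb R$, or over one period, gives
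$$\int p_jq_k=\mathbb E\,e_j(a_k+\zeta'+i\zeta)=e_j(a_k)=\delta_{jk}.$$
Thus (3) is proportional to $\det[p_j(y_k)]\det[q_j(y_k)]$. By [Bo], the process is determinantal with the projection kernel $K(x,y)=\sum_jp_j(x)q_j(y)$. In (U), $|K|$ is periodic in each variable.

Put $\Phi_x(u)=e^{(u-x)^2/2}P(u)$ and
$$
\langle F\rangle_{x,y}=\frac1{2\pi i}\int_{c+i\mathbb R}\Phi_x(u)\sum_{a\in\mathcal A}\operatorname*{Res}_{v=a}\frac{F(u,v)}{\Phi_y(v)}\,du .
$$
For each $F$ used below, the integrand extends to an entire function of $u$ with Gaussian decay in vertical strips. So the real number $c$ is arbitrary. Evaluating the residues gives
$$
K(x,y)=\big\langle1/\operatorname{sn}(u-v)\big\rangle_{x,y}. \tag{4}
$$

Define
$$
J(u)=u+\frac{P'(u)}{P(u)},\qquad D(u,v)=\frac{J(u)-J(v)}{u-v}=1-\sum_{a\in\mathcal A}\frac1{(u-a)(v-a)} .
$$
Then $\Phi_x'/\Phi_x=J-x$. Integration by parts in both variables gives
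$$\big\langle(J(u)-J(v)-x+y)F+(\partial_u+\partial_v)F\big\rangle_{x,y}=0.$$
Take $F=1/(u-v-nL)$ and use $J(v+nL)=J(v)+nL$. This yields
$$
(x-y-nL)\Big\langle\frac1{u-v-nL}\Big\rangle_{x,y}=\big\langle D(u,v+nL)\big\rangle_{x,y}. \tag{5}
$$

## 3. Geometry of the saddle curve

Set
$$
h(u)=\sum_a\frac1{|u-a|^2},\qquad\Omega=\{u:\operatorname{Im}u\ge0,\ h(u)\le1\},\qquad B=\sqrt{8N}+\frac{8\pi N}L .
$$
Comparing each periodic sum with an integral gives $h(\alpha+i\tau)\le N/\tau^2+\pi N/(L\tau)$ for $\tau>0$. Hence
$$
h(u)\le\tfrac14\quad\text{when }\operatorname{Im}u\ge B. \tag{6}
$$

### 3.1 Comparison inequalities for $D$

For $\xi,\eta\in\Omega$, put
$$
T(\xi,\eta)=\sum_a\frac1{|\xi-a|^2|\eta-a|^2},\qquad g_\xi(u)=\sum_a\frac1{|\xi-a|^2(u-a)} .
$$
Term-by-term computation gives
$$
2\operatorname{Re}D(\xi,\eta)=(1-h(\xi))+(1-h(\eta))+|\xi-\bar\eta|^2T(\xi,\eta), \tag{7}
$$
$$
D(u,\xi)=1-h(\xi)+(u-\bar\xi)g_\xi(u). \tag{8}
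$$
The three terms on the right of (7) are nonnegative. Also, $|D-\varepsilon|\le|D|$ whenever $0\le\varepsilon\le2\operatorname{Re}D$. Therefore, with $D=D(\xi,\eta)$,
$$
1-h(\xi)\le2|D|,\qquad|\xi-\bar\eta|^2T(\xi,\eta)\le2|D|,\qquad|\eta-\bar\xi|\,|g_\xi(\eta)|\le|D|. \tag{9}
$$

**Lemma 5.** Let $\xi,\eta\in\Omega$ be distinct.

**(a)** For all $\zeta\in\Omega$,
$$|D(\xi,\zeta)|\le72\Big(1+\frac{|\zeta-\xi|}{|\eta-\xi|}\Big)^2|D(\xi,\eta)|.$$

**(b)** If $\xi',\eta'\in\Omega$ lie within distance $2|\xi-\eta|$ of $\xi$, then $|D(\xi',\eta')|\lesssim|D(\xi,\eta)|$.

*Proof.* Let $\Delta=|D(\xi,\zeta)|$, $\Delta'=|D(\xi,\eta)|$ and $r=|\zeta-\bar\xi|/|\eta-\bar\xi|$. By Cauchy–Schwarz,
$$|g_\xi(\zeta)-g_\xi(\eta)|\le|\zeta-\eta|\,T(\xi,\zeta)^{1/2}T(\xi,\eta)^{1/2}.$$
Since $|\zeta-\eta|\le(1+r)|\eta-\bar\xi|$, (8) and (9) give
$$\Delta\le(2+r)\Delta'+2(1+r)\sqrt{\Delta\Delta'}.$$
Hence $\Delta\le8(1+r)^2\Delta'$. Finally, $|\eta-\bar\xi|\ge\max(|\eta-\xi|,\operatorname{Im}\xi)$, so $r\le2+|\zeta-\xi|/|\eta-\xi|$. This proves (a).

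For (b), choose $\zeta\in\{\xi,\eta\}$ with $|\zeta-\xi'|\ge|\xi-\eta|/2$. Two applications of (a) give $|D(\xi',\eta')|\lesssim|D(\xi',\zeta)|\lesssim|D(\xi,\eta)|$. ∎

We also need to control $D$ outside $\Omega$. For $\xi\in\Omega$ with $\operatorname{Im}\xi>0$, and $u\in\mathbb C\setminus\mathcal A$, define
$$
R_\xi(u)=\max\Big(1,\sup_a\frac{|\xi-a|}{|u-a|}\Big),\qquad w_\xi(u)=\Big(1+\frac{|u-\xi|}{\operatorname{Im}\xi}\Big)^2R_\xi(u).
$$

**Lemma 6.** If $\xi,\eta\in\Omega$ have positive imaginary parts, then for all $u,v\in\mathbb C\setminus\mathcal A$,
$$|D(u,v)|\lesssim|D(\xi,\eta)|\,w_\xi(u)\,w_\eta(v).$$

*Proof.* Put $\Delta=|D(\xi,\eta)|$ and $\delta=|\xi-\bar\eta|\ge\operatorname{Im}\xi+\operatorname{Im}\eta$. By (9),
$$|g_\eta(u)|\le|g_\eta(\xi)|+|u-\xi|R_\xi(u)T(\xi,\eta)\le\frac\Delta\delta+\frac{2\Delta|u-\xi|R_\xi(u)}{\delta^2}.$$
Since $|u-\bar\eta|\le\delta+|u-\xi|$, (8) gives $|D(u,\eta)|\le4\Delta w_\xi(u)$. In the same way, $|D(\xi,v)|\le4\Delta w_\eta(v)$. Finally, the series for $D$ shows that
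$$
|D(u,v)-D(u,\eta)-D(\xi,v)+D(\xi,\eta)|\le|u-\xi||v-\eta|R_\xi(u)R_\eta(v)T(\xi,\eta).
$$
By (9), the right side is at most $2\Delta w_\xi(u)w_\eta(v)$. ∎

### 3.2 The curve

For $\alpha\in\mathbb R$, let $\beta(\alpha)>-\operatorname{dist}(\alpha,\mathcal A)^2$ be the unique solution of
$$\sum_a\frac1{(\alpha-a)^2+\beta}=1.$$
By the implicit function theorem, $\beta$ is real analytic. It is positive on $\mathcal A$, so its zeros are isolated. Put $b=\sqrt{\max(\beta,0)}$. Then $\Omega$ is the region on and above the curve
$$\Gamma=\{\alpha+ib(\alpha):\alpha\in\mathbb R\}.$$

Since $\operatorname{Im}J(u)=(1-h(u))\operatorname{Im}u$, the function $J$ is real on $\Gamma$. For distinct $\xi,\eta\in\Gamma$, (7) gives $\operatorname{Re}D(\xi,\eta)>0$, so
$$\frac{\operatorname{Re}(\xi-\eta)}{J(\xi)-J(\eta)}=\operatorname{Re}\frac1{D(\xi,\eta)}>0.$$
Also, $J(\xi)-\xi$ is bounded on $\Gamma$. Thus $J:\Gamma\to\mathbb R$ is an increasing homeomorphism. Let $\omega:\mathbb R\to\Gamma$ be its inverse. In (U), $\omega(x+L)=\omega(x)+L$.

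Where $\beta\ne0$, the curve is smooth, and $J'\ne0$ on it by (7). So $\omega'=1/J'(\omega)$ off a discrete set. Let $\psi(x)$ be the signed arclength of $\Gamma$ from $\omega(0)$ to $\omega(x)$.

**Lemma 7.** For all $x,y\in\mathbb R$,
$$|\psi(x)-\psi(y)|\lesssim|\omega(x)-\omega(y)|.$$
Moreover, $[f\circ\psi^{-1}]\lesssim[f]$ for every smooth $f$ that is $L$-periodic in (U), or compactly supported in (H).

*Proof.* Lemma 5(a) can be written as
$$
\frac{|J(\zeta)-J(\xi)|}{|J(\eta)-J(\xi)|}\le72\,r(1+r)^2,\qquad r=\frac{|\zeta-\xi|}{|\eta-\xi|}. \tag{10}
$$
If $\eta$ lies on $\Gamma$ between $\xi$ and $\zeta$, the left side is at least $1$, so $r\gtrsim1$. Hence the diameter of any arc of $\Gamma$ is $\lesssim$ its chord.

Suppose that $b_0=b(\alpha_0)>0$ and $\beta'(\alpha_0)=0$. With $\xi_0=\alpha_0+ib_0$, this means that $\sum_a(\alpha_0-a)|\xi_0-a|^{-4}=0$. The tangent-line inequality for $z\mapsto1/z$ then gives
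$$h(\alpha_0+\sigma+i\tau)\ge1+(b_0^2-\sigma^2-\tau^2)\sum_a|\xi_0-a|^{-4}.$$
Since $h\le1$ on $\Gamma$, it follows that
$$b(\alpha_0+\sigma)\ge b_0-|\sigma|\quad\text{for all }\sigma\in\mathbb R. \tag{11}$$

If $\beta$ is constant, $\Gamma$ is a line. Otherwise, split a given bounded arc at the finitely many zeros of $\beta'$. On each piece, $b$ is monotone. On the first and last pieces, its variation is at most the diameter of the arc. On any other piece, either $b=0$, or (11) applies at the higher endpoint and bounds the variation by the horizontal length of the piece. Summing proves the first assertion. In particular, $\psi$ is locally absolutely continuous, with $\psi'=1/|J'(\omega)|$ off a discrete set.

Now let $\xi$ be the arclength midpoint of the arc from $\eta$ to $\zeta$. Then $r\asymp1$ in (10). So $\varphi=\psi^{-1}$ is quasisymmetric: there is an absolute constant $k$ such that
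$$k^{-1}\le\frac{\varphi(x+z)-\varphi(x)}{\varphi(x)-\varphi(x-z)}\le k\qquad(x\in\mathbb R,\ z>0).$$
By the Beurling–Ahlfors theorem [BA], $\varphi$ extends to a quasiconformal self-map of the upper half-plane whose dilatation is bounded in terms of $k$. In (U), $\varphi(x+L')=\varphi(x)+L$ with $L'=\psi(L)$, and the extension satisfies the same relation.

Composition with this extension multiplies Dirichlet energies by at most a bounded factor. By the Douglas formula, $2\pi[f]^2$ is the least Dirichlet energy of an extension of $f$, taken over one period in (U). Hence $[f\circ\varphi]\lesssim[f]$. This last step is the classical argument; see also [NS]. ∎

## 4. Uniform estimates for the contour integrals

Fix $x\in\mathbb R$. Write $\omega=\omega(x)=\alpha+ib$ and $\kappa(x)=|\Phi_x(\omega)|>0$. By (8),
$$
J(u)-x=(u-\omega)(u-\bar\omega)G(u),\qquad G(u)=g_\omega(u)+\frac{1-h(\omega)}{u-\bar\omega}. \tag{12}
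$$
The function $G$ maps the upper half-plane into the lower half-plane. The Schwarz–Pick lemma therefore gives
$$
|G'(u)/G(u)|\le1/\operatorname{Im}u. \tag{13}
$$
In particular, $\tau|G(\alpha+i\tau)|$ is nondecreasing in $\tau>0$, and $|G(\alpha+i\tau)|/\tau$ is nonincreasing. Put
$$d(\rho)=|D(\omega+i\rho,\omega)|=(2b+\rho)|G(\omega+i\rho)|.$$
The first monotonicity property and continuity at $0$ give
$$
d(\rho)\ge\tfrac12d(\rho')\qquad(\rho\ge\rho'\ge0). \tag{14}
$$

Let $\ell=\ell_x$ be the least positive solution of $\ell^2d(\ell)=1$, and put $\xi=\xi_x=\omega+i\ell\in\Omega$. The number $\ell$ measures the width of the saddle. It exists because $d(B)\ge\frac12$, by (6) and Cauchy–Schwarz. We have
$$
\ell\le B,\qquad\ell_x^2\le2\psi'(x)\ \text{ for a.e. }x,\qquad|\xi-a|\le4|\omega-a|\quad(a\in\mathcal A). \tag{15}
$$
The second bound is (14) with $\rho'=0$. For the third, (9) gives $\ell^2T(\xi,\omega)\le2\ell^{-2}$. Hence $\ell^2\le\sqrt2\,|\omega-a|(|\omega-a|+\ell)$, which forces $\ell\le3|\omega-a|$.

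**Lemma 8.** Let $F$ be holomorphic on $\mathbb C\setminus\mathcal A$.

**(a)** If $|F(u)|\le w_\xi(u)e^{|u-\alpha|/B}$, then $\big|\int_{\alpha+i\mathbb R}\Phi_xF\,du\big|\lesssim\ell\,\kappa(x)$.

**(b)** If $|F(u)|\le w_\xi(u)$, then $\big|\sum_a\operatorname{Res}_a(F/\Phi_x)\big|\lesssim\ell/\kappa(x)$.

*Proof.* Write $\Phi=\Phi_x$ and $\kappa=\kappa(x)$. We use the contours
$$V=\{\alpha+i\tau:\tau\ge0\},\qquad Y=\big\{\alpha+\sigma+i\tau:\sigma\in\mathbb R,\ \tau=\sqrt{b^2+\sigma^2/3}\big\}.$$
The function $\Phi$ has Gaussian decay along $V$. Away from $\mathcal A$, the function $1/\Phi$ has Gaussian decay in the region between $Y$ and $\bar Y$. So the residue sum in (b) is $(2\pi i)^{-1}$ times the integral over the boundary of that region.

We have $w_\xi(\bar u)\le9w_\xi(u)$, and $\Phi$ is real on $\mathbb R$. By reflection, it suffices to bound $\int_V\Phi F$ and $\int_YF/\Phi$.

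*Step 1: size on $V$.* We claim that
$$
|\Phi(u)|\,R_\xi(u)\,e^{3\tau/(2B)}\lesssim\kappa\qquad(u=\alpha+i\tau\in V). \tag{16}
$$
Put $z=\tau^2-b^2$ and $c_a=|\omega-a|^{-2}$. Then $\sum c_a\le1$. Equality holds if $b>0$, and so whenever $z<0$. Hence
$$\frac{|\Phi(u)|^2}{\kappa^2}=e^{-z}\prod_a(1+zc_a)\le\prod_a(1+zc_a)e^{-zc_a}.$$
In (U), the equality uses Euler's product for the sine. Each factor on the right is at most $1$. It is also at most $e(1+zc_a)=e|u-a|^2/|\omega-a|^2$. Together with (15), this proves (16) for $\tau\le B$.

For $\tau\ge B\ge b$, we have $R_\xi(u)\le4$. Also, by (6),
$$\partial_\tau\log|\Phi(u)|=-\tau(1-h(u))\le-\tfrac34B\le-\tfrac3{2B}.$$
This proves (16) for all $\tau$.

*Step 2: size on $Y$.* We claim that
$$
|u-\omega|\le2\operatorname{Im}u,\qquad R_\xi(u)\le12,\qquad|\Phi(u)|\ge\kappa\qquad(u\in Y). \tag{17}
$$
The first bound follows from $\sigma^2\le3\tau^2$. It gives $|\omega-a|\le3|u-a|$, and then (15) gives the second bound.

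For the third, let $Q(u)=(u-\alpha)^3/3+b^2(u-\alpha)$. By (12), $(\log\Phi)'=GQ'$. On $Y$,
$$Q=i\big(\tfrac83\tau^3-2b^2\tau\big),$$
and the expression in parentheses increases for $\tau\ge b$. Since $\operatorname{Re}(iG)>0$, the modulus $|\Phi|$ increases along both branches of $Y$ leaving $\omega$.

*Step 3: a lower bound for the derivative of the phase.* For $u\in V\cup Y$, let
$$r=r(u)=\min(|u-\omega|,\operatorname{Im}u).$$
We claim that if $r\ge\ell$, then
$$
|J(u')-x|\gtrsim r/\ell^2\quad\text{whenever }|u'-u|\le r/2. \tag{18}
$$
Each of the three factors in (12) changes by a bounded factor on this disc; for $G$, this follows from (13). So we may take $u'=u$.

Suppose that $u\in Y$, or that $u\in V$ lies above $\omega$. Put $\rho=|u-\omega|\ge r$. The segment from $u$ to $\omega+i\rho$ has length at most $2\rho$ and stays at height at least $\rho/2$. Thus $|G(u)|\gtrsim|G(\omega+i\rho)|$ by (13). Also, $|u-\bar\omega|\ge b+\rho/2$. By (14),
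$$|J(u)-x|\gtrsim\rho\,d(\rho)\gtrsim\rho/\ell^2.$$

Otherwise, $u=\alpha+i\tau$ with $\ell\le\tau\le b-\ell$. Then
$$|G(u)|\ge\frac\tau{b+\ell}|G(\xi)|\ge\frac\tau{6b^2\ell^2},\qquad|J(u)-x|\ge\frac{\tau(b-\tau)}{6b\ell^2}\ge\frac r{12\ell^2}.$$
This proves (18).

*Step 4: integration by parts.* Let $\Psi=\Phi/\kappa$ in case (a), and $\Psi=\kappa/\Phi$ in case (b). On both contours, $1+|u-\xi|/\operatorname{Im}\xi\lesssim1+r/\ell$. If $|u'-u|\le r/2$, then $R_\xi(u')\le2R_\xi(u)$, and on $V$ also $|u'-\alpha|\le\frac32\operatorname{Im}u$. So (16) and (17) give, on the relevant contour,
$$
|\Psi(u)|\sup_{|u'-u|\le r/2}|F(u')|\lesssim(1+r/\ell)^2. \tag{19}
$$
The part of the contour where $r<\ell$ has length $\lesssim\ell$. It therefore contributes $\lesssim\ell$ to $\int\Psi F$.

The rest consists of at most two arcs. Put $\phi=\Psi'/\Psi=\pm(J-x)$, $F_0=F$ and $F_{j+1}=-(F_j/\phi)'$. Then
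$$\Psi F=\big(\Psi(F_0+F_1)/\phi\big)'+\Psi F_2.$$
By (18), (19) and Cauchy's estimates, $|\Psi F_j|\lesssim(r/\ell)^{2-2j}$ on these arcs for $j=0,1,2$. At their finite endpoints $r=\ell$, so the boundary terms there are $\lesssim\ell$. The boundary terms at infinity vanish by Gaussian decay.

Finally, $r=\min(\tau,|\tau-b|)$ on $V$, and $r\ge|\sigma|/\sqrt3$ on $Y$. Thus $\int_{\{r\ge\ell\}}(\ell/r)^2|du|\lesssim\ell$, which completes the proof. ∎

## 5. The kernel bound and the proof of Theorem 1

Put $\widetilde K(x,y)=K(x,y)\kappa(y)/\kappa(x)$. This continuous kernel defines the same point process. In (U), $\kappa$ is $L$-periodic.

**Proposition 9.** For $|x-y|\le L/2$,
$$
|\widetilde K(x,y)|\lesssim\mathcal K(x,y):=\min\Big(B,\frac1{|x-y|}\Big)+\frac{\ell_x\ell_y}{|\omega(x)-\omega(y)|+\ell_x+\ell_y}.
$$

*Proof.* By (15), $\mathcal K\le2B$. By continuity of $\widetilde K$, we may therefore assume $x\ne y$. Write $\alpha=\operatorname{Re}\omega(x)$. Applying Lemma 8(b) in $v$ and then Lemma 8(a) in $u$ shows, for $F$ holomorphic on $(\mathbb C\setminus\mathcal A)^2$, that
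$$
|F(u,v)|\le w_{\xi_x}(u)e^{|u-\alpha|/B}w_{\xi_y}(v)\quad\Longrightarrow\quad|\langle F\rangle_{x,y}|\lesssim\ell_x\ell_y\frac{\kappa(x)}{\kappa(y)}. \tag{20}
$$

*The main term.* Let $K_0=\langle1/(u-v)\rangle_{x,y}$. By (5), $K_0=\langle D\rangle_{x,y}/(x-y)$ and $\langle D\rangle_{y,y}=0$. Since $\Phi_y(u)$ is a constant multiple of $\Phi_x(u)e^{(x-y)u}$, we also have
$$K_0=\Big\langle\frac{1-e^{(x-y)(u-\alpha)}}{x-y}\,D(u,v)\Big\rangle_{x,y}.$$
When $|x-y|\le1/B$, the fraction has modulus at most $Be^{|u-\alpha|/B}$. Use this formula in that case, and the first formula otherwise. Lemma 6 and (20) give
$$|K_0|\frac{\kappa(y)}{\kappa(x)}\lesssim\min\Big(B,\frac1{|x-y|}\Big)\,\ell_x\ell_y\,|D(\xi_x,\xi_y)|.$$

The right side is symmetric in $x$ and $y$, so in bounding it we may suppose that $\ell_x\ge\ell_y$. Put $\delta=|\omega(x)-\omega(y)|$.

* If $\delta\le\ell_x$, Lemma 5(b) for the pair $\omega(x),\xi_x$ gives $|D(\xi_x,\xi_y)|\lesssim\ell_x^{-2}$.
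* If $\delta>\ell_x$, Lemma 5(b) for the pair $\omega(x),\omega(y)$ gives $|D(\xi_x,\xi_y)|\lesssim|x-y|/\delta$.

In both cases the right side is $\lesssim\mathcal K(x,y)$. This settles model (H), where $K=K_0$.

*The periodic correction.* In model (U),
$$\frac1{\operatorname{sn}z}=\lim_{m\to\infty}\sum_{|n|\le m}\frac{(-1)^n}{z-nL}.$$
Pairing consecutive terms shows that the partial sums are uniformly bounded when $\operatorname{Re}z$ stays away from $L\mathbb Z$. Take $c\notin\mathcal A$ in (4). Dominated convergence and (5) give $K-K_0=\lim_m\langle F_m\rangle_{x,y}$, where
$$F_m(u,v)=\sum_{0<|n|\le m}c_nD(u,v+nL),\qquad c_n=\frac{(-1)^n}{x-y-nL}.$$

We have $c_n=-(-1)^n/(nL)+O(1/(n^2L))$, and the partial sums of $\sum_n\sin(n\theta)/n$ are uniformly bounded. Hence $|\sum_{0<|n|\le m}c_ne^{in\theta}|\lesssim1/L$. Translation by $L$ is unitary on $\ell^2(\mathcal A)$, so the corresponding combination of translations has norm $\lesssim1/L$. The series for $D$ now gives
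$$|F_m(u,v)|\lesssim\frac{1+h(u)^{1/2}h(v)^{1/2}}L\lesssim\frac{R_{\xi_x}(u)R_{\xi_y}(v)}L.$$
By (20), the correction to $\widetilde K$ is $\lesssim\ell_x\ell_y/L$.

It remains to check that $\ell_x\ell_y/L\lesssim\mathcal K(x,y)$. Suppose again that $\ell_x\ge\ell_y$. By Lemma 7, $\delta\lesssim L$. If $\ell_x\le L$, the second term of $\mathcal K$ therefore suffices. If $\ell_x>L$, Lemma 5(a) gives
$$1=|D(\omega(x),\omega(x)+L)|\lesssim|D(\omega(x),\xi_x)|=\ell_x^{-2}.$$
Then $\ell_x\ell_y/L\lesssim1/L\le\min(B,|x-y|^{-1})$. ∎

**Proof of Theorem 1.** By (15) and Lemma 7,
$$
\int_{\mathbb R}\mathcal K(x,y)^2dy\lesssim B+\ell_x^2\int_{\mathbb R}\frac{\psi'(y)\,dy}{(|\psi(x)-\psi(y)|+\ell_x)^2}\lesssim B, \tag{21}
$$
and, almost everywhere,
$$
\mathcal K(x,y)^2\lesssim\frac1{(x-y)^2}+\frac{\psi'(x)\psi'(y)}{(\psi(x)-\psi(y))^2}. \tag{22}
$$

Work first in the rescaled variable. Let $f$ be real and smooth, with compact support in (H). The one-point density is $\widetilde K(x,x)\lesssim B$. Since $K$ is a projection kernel,
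$$\operatorname{Var}\mathcal N(f)=\frac12\iint(f(x)-f(y))^2\,\widetilde K(x,y)\widetilde K(y,x)\,dx\,dy.$$
In (U), integrate over $x$ in one period and $|y-x|\le L/2$. Proposition 9, (21), (22) and Lemma 7 give
$$
\operatorname{Var}\mathcal N(f)\lesssim B\|f\|_2^2,\qquad\operatorname{Var}\mathcal N(f)\lesssim[f]^2+[f\circ\psi^{-1}]^2\lesssim[f]^2. \tag{23}
$$

The fourth cumulant of $\mathcal N(f)$ is a fixed linear combination of the traces $\operatorname{Tr}(f^{k_1}\widetilde K\cdots f^{k_m}\widetilde K)$ with $k_i\ge1$ and $\sum k_i=4$; see [So]. We bound these in three groups.

* The term with $m=1$ is $\lesssim B\|f\|_4^4$.
* The terms $(3,1)$ and $(1,3)$ satisfy the same bound, by (21) and $|f(x)|^3|f(y)|\le f(x)^4+f(y)^4$.
* In every other term, $m\ge2$ and all $k_i\le2$. The trace is at most the product of the Hilbert–Schmidt norms, and (21) gives $\|f^k\widetilde K\|_{HS}^2\lesssim B\|f\|_{2k}^{2k}$.

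Together with (23), this yields $\mathbb E|\mathcal N^\circ(f)|^4\lesssim B\|f\|_4^4+B^2\|f\|_2^4$.

Undoing the rescaling leaves $[f]$ unchanged and replaces $B$ by $B\sqrt{N/t}\lesssim M$. For the test functions considered so far, $\mathcal N(f)$ is bounded and continuous in $X_0$. So all these bounds extend to $X_0$ with repeated eigenvalues.

The density bound gives $\mathbb E|\mathcal N(f)|^q\lesssim N^{q-1}M\|f\|_q^q$ for $q\ge1$. By approximation, each inequality therefore extends to all $f$ in the corresponding space $L^1$, $L^2$, $H^{1/2}$ or $L^2\cap L^4$. Complex $f$ are handled by taking real and imaginary parts. This proves (2).

To obtain (1), split $f$ into its frequencies $|k|\le M$ and $|k|>M$. Apply the $H^{1/2}$ bound to the first part and the $L^2$ bound to the second. ∎

## 6. Limit theorems

### Proof of Theorem 2

For smooth $f$, compactly supported in (H), we use the martingale argument of [LM], which goes back to Cabanal-Duvillard. Write $\operatorname{tr}=N^{-1}\operatorname{Tr}$. The martingale $\mathbb E[\mathcal N^\circ(f)\mid X_r]$, $0\le r\le t$, has total quadratic variation
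$$\mathcal Q=\int_0^t\Theta_{t-r}(X_r)\,dr,\qquad\Theta_\tau(X)=\operatorname{tr}\big[(\mathbb E_Xf'(X_\tau))^2\big].$$
Here $\mathbb E_X$ refers to the process started at $X$, and in (U) the derivative $f'$ is taken in the angle. Indeed, differentiating along $X+\varepsilon Y$ or $e^{i\varepsilon Y}X$ shows that $\Theta_\tau$ is the squared norm of the gradient of $X\mapsto\mathbb E_X\operatorname{Tr}f(X_\tau)$.

The map $X\mapsto f'(X)$ is Lipschitz in the Hilbert–Schmidt norm, uniformly in $N$. So $\Theta_\tau$ is bounded by $\|f'\|_\infty^2$ and is $C_f/N$-Lipschitz in our metric. We have
$$\operatorname{Var}F(X_r)\le r\|F\|_{\rm Lip}^2$$
for real Lipschitz $F$. This is the Gaussian Poincaré inequality in (H), and [LM, Proposition 6.1] in (U). Hence $\operatorname{Var}\mathcal Q\le C_{f,t}/N^2$, uniformly in $X_0$.

Now $\mathcal Q$ is bounded, $\mathbb E\mathcal Q=\operatorname{Var}\mathcal N(f)$, and
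$$\mathbb E\exp\big(i\theta\mathcal N^\circ(f)+\theta^2\mathcal Q/2\big)=1.$$
Replacing $\mathcal Q$ by its mean proves the theorem for smooth $f$.

Such functions are dense in $H^{1/2}$. By (1), $\|\mathcal N^\circ(f)-\mathcal N^\circ(g)\|_{L^2}\lesssim[f-g]$, uniformly in $N$ and $X_0$. The general case follows. ∎

### Proof of Theorem 3

**(a)** The upper bound follows from (1). For $p\le1/2$, use $\min(|k|,M)\le M^{1-2p}|k|^{2p}$.

For the lower bound when $p\ge1/2$, take a multiple of $e^{ix}$. The standard identities $\mathbb E\operatorname{Tr}U_t=Ne^{-t/2}$ and $\mathbb E|\operatorname{Tr}U_t|^2=1+(N^2-1)e^{-t}$ give $\operatorname{Var}\operatorname{Tr}U_t=1-e^{-t}$.

For $p<1/2$, positivity of the Fejér kernel gives
$$\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)|\operatorname{Tr}U_t^k|^2\ge nN.$$
By Parseval's identity and the density bound in (2), $\sum_k|\mathbb E\operatorname{Tr}U_t^k|^2\le C_0MN$ for an absolute constant $C_0$. Take $n=\lceil2C_0M\rceil$. The Fejér weights sum to $n$, so there is an integer $k_N$ with
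$$
|k_N|<n,\qquad\operatorname{Var}\operatorname{Tr}U_t^{k_N}\ge N/2. \tag{24}
$$
The function $(1+k_N^2)^{-p/2}e^{ik_Nx}$ gives the required lower bound.

**(b)** For smooth real $f$, Theorem 2 and [LM, Theorem 2.6] give $\operatorname{Var}\mathcal N(f)\to\sigma_t(f)$. By (1), $\sigma_t(f)\le C[f]^2$, and the convergence of variances extends to $H^{1/2}$. Theorem 2 then gives the Gaussian limit.

Now let $0\le p<1/2$. Suppose that $\mathcal N^\circ(f)$ were tight for every $f\in H^p$. Realize all the matrices on one probability space. By the Banach–Steinhaus theorem, the maps $f\mapsto\mathcal N^\circ(f)$ would be equicontinuous from $H^p$ into the space of random variables with convergence in probability.

However, $f_N=N^{-1/2}e^{ik_Nx}$ tends to $0$ in $H^p$. By (24) and (2), $\mathcal N^\circ(f_N)$ has second moment at least $1/2$ and bounded fourth moment. By the Paley–Zygmund inequality, it does not tend to $0$ in probability. So tightness fails for some $f\in H^p$, and hence for its real or imaginary part.

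**(c)** We use the classical Hsu–Robbins truncation $f_N=f\mathbf 1_{\{|f|\le N\}}$. By (2),
$$\sum_N\mathbb P\big(\mathcal N(f)\ne\mathcal N(f_N)\big)\le C_t\sum_NN\,\big|\{|f|>N\}\big|<\infty,$$
and
$$\sum_N\frac{\mathbb E|\mathcal N^\circ(f_N)|^4}{N^4}\le C_t\sum_N\Big(\frac{\|f_N\|_4^4}{N^3}+\frac{\|f\|_2^4}{N^2}\Big)<\infty.$$
Both sums are finite because $f\in L^2$. By the Borel–Cantelli lemma, $(\mathcal N(f)-\mathbb E\mathcal N(f_N))/N\to0$ almost surely.

The functionals $\mathbb E\mathcal N(\cdot)/N$ are uniformly bounded on $L^1$, and they converge to $\nu_t$ on trigonometric polynomials [Bi1]. Since $f_N\to f$ in $L^1$, we get $\mathbb E\mathcal N(f_N)/N\to\int f\,d\nu_t$. This proves the convergence.

For the counterexample, fix $j\ge1$, and let all sums over $N$ in this paragraph run over $2^j\le N<2^{j+1}$. By averaging over rotations, there is an arc $I_j$ of length $4^{-j}$ whose eigenvalue counts $n_N$ satisfy $\sum_N\mathbb En_N\ge1/(2\pi)$. Theorem 1 gives $\mathbb En_N^2\le C_t2^{-j}$. By Cauchy–Schwarz,
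$$\sum_N\mathbb P(n_N>0)\ge\frac{(\sum_N\mathbb En_N)^2}{\sum_N\mathbb En_N^2}\ge c_t>0.$$

For independent matrices, the second Borel–Cantelli lemma shows that $n_N>0$ for infinitely many $N$, almost surely. The function $f=\sum_jj2^j\mathbf 1_{I_j}$ belongs to $L^q$ for every $q<2$, and $\limsup_N\mathcal N(f)/N=\infty$ almost surely. ∎

### Proof of Theorem 4

On functions of $ZZ^*$, the operator $\sum\partial_X^2$ vanishes, and $\sum\partial_{iX}^2$ acts as the Laplace–Beltrami operator of $\mathbb{GL}_N/\mathbb U_N$. Gangolli's formula for the heat kernel of this space ([G]; see also [JO]) shows that the $\lambda_j$ have joint density proportional to
$$e^{-N\sum_j\lambda_j^2/(4t)}\prod_{j<k}(\lambda_j-\lambda_k)\sinh\frac{\lambda_j-\lambda_k}2.$$
The product of hyperbolic sines is proportional to $\det[e^{m_j\lambda_k}]$, where $m_j=\frac{N+1}2-j$. Comparison with (3) shows that this is the eigenvalue law of model (H) at time $2t$, with
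$$X_0=\frac{2t}N\operatorname{diag}(m_1,\dots,m_N).$$
So Theorems 1 and 2 apply.

For real $f\in C_c^\infty$, the proof of Theorem 2 gives
$$\operatorname{Var}\mathcal N(f)=\int_0^{2t}\mathbb E\operatorname{tr}\big[f'(X_r+W'_{2t-r})\,f'(X_r+W''_{2t-r})\big]\,dr,$$
where $W',W''$ are independent copies of $W$. We have $\|X_0\|\le t$, and the spectral measure of $X_0$ tends to the uniform law on $[-t,t]$. By Voiculescu's asymptotic freeness theorem for independent GUE and deterministic matrices [AGZ, §5.4], the integrand converges. It is bounded, so the variance converges. By (1) and Theorem 2, the convergence of the variance and the Gaussian limit extend to all real $f\in H^{1/2}(\mathbb R)$.

Finally, let $f$ be as in the statement. The standard Gaussian norm bound gives $r_0,c_t>0$ such that $\mathbb P(\|X_{2t}\|>r)\le e^{-c_tNr^2}$ for $r\ge r_0$. Increase $r_0$ so that the growth bound on $f$ holds outside $[-r_0,r_0]$. Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ on that interval. Then $\chi f\in H^{1/2}(\mathbb R)$, and
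$$|\mathcal N((1-\chi)f)|\le Ne^{c\|X_{2t}\|^2}\mathbf 1_{\{\|X_{2t}\|>r_0\}}.$$
The right side tends to $0$ in $L^2$, so the conclusions for $\chi f$ pass to $f$. ∎

## References

[AGZ] G. Anderson, A. Guionnet, O. Zeitouni, *An Introduction to Random Matrices*, Cambridge University Press, 2010.

[AL] A. Adhikari, B. Landon, Local law and rigidity for unitary Brownian motion, *Probab. Theory Related Fields* 187 (2023).

[APSSS] M. Aizenman, R. Peled, J. Schenker, M. Shamis, S. Sodin, Matrix regularizing effects of Gaussian perturbations, *Commun. Contemp. Math.* 19 (2017).

[BA] A. Beurling, L. Ahlfors, The boundary correspondence under quasiconformal mappings, *Acta Math.* 96 (1956).

[BCKP] T. Brailovskaya, N. Cook, T. Kemp, F. Parraud, Eigenvalues of Brownian motions on GL(N,ℂ), arXiv:2511.10535.

[BH] E. Brézin, S. Hikami, Correlations of nearby levels induced by a random potential, *Nuclear Phys. B* 479 (1996).

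[Bi1] P. Biane, Free Brownian motion, free stochastic calculus and random matrices, *Fields Inst. Commun.* 12 (1997).

[Bi2] P. Biane, On the free convolution with a semi-circular distribution, *Indiana Univ. Math. J.* 46 (1997).

[BK] P. Bleher, A. Kuijlaars, Integral representations for multiple Hermite and multiple Laguerre polynomials, *Ann. Inst. Fourier* 55 (2005).

[Bo] A. Borodin, Biorthogonal ensembles, *Nuclear Phys. B* 536 (1999).

[CDK] B. Collins, A. Dahlqvist, T. Kemp, Strong convergence of unitary Brownian motion, arXiv:1502.06186.

[CK] G. Cébron, T. Kemp, Fluctuations of Brownian motions on GL_N, arXiv:1409.5624.

[DE] P. Diaconis, S. Evans, Linear functionals of eigenvalues of random matrices, *Trans. Amer. Math. Soc.* 353 (2001).

[DF] S. Dallaporta, M. Février, Fluctuations of linear spectral statistics of deformed Wigner matrices, arXiv:1903.11324.

[FKLZ] P. Forrester, M. Kieburg, S.-H. Li, J. Zhang, Dip-ramp-plateau for Dyson Brownian motion from the identity on U(N), arXiv:2206.14950.

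[G] R. Gangolli, Asymptotic behavior of spectra of compact quotients of certain symmetric spaces, *Acta Math.* 121 (1968).

[J1] K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998).

[J2] K. Johansson, Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices, *Comm. Math. Phys.* 215 (2001).

[JO] L. Jones, N. O'Connell, Weyl chambers, symmetric spaces and number variance saturation, *ALEA* 2 (2006).

[K] T. Kemp, Heat kernel empirical laws on U_N and GL_N, arXiv:1306.2140; *J. Theoret. Probab.* 30 (2017). Theorem numbers refer to the preprint.

[LM] T. Lévy, M. Maïda, Central limit theorem for the heat kernel measure on the unitary group, *J. Funct. Anal.* 259 (2010).

[LS] B. Landon, P. Sosoe, Almost-optimal bulk regularity conditions in the CLT for Wigner matrices, arXiv:2204.03419.

[MM] E. Meckes, T. Melcher, Convergence of the empirical spectral measure of unitary Brownian motion, arXiv:1705.03057.

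[NS] S. Nag, D. Sullivan, Teichmüller theory and the universal period mapping via quantum calculus and the H^{1/2} space on the circle, *Osaka J. Math.* 32 (1995).

[So] A. Soshnikov, Gaussian limit for determinantal random point fields, *Ann. Probab.* 30 (2002).

[SW] P. Sosoe, P. Wong, Regularity conditions in the CLT for linear eigenvalue statistics of Wigner matrices, arXiv:1210.5666.

[WZ] H. Wei, M. Zinsmeister, Dirichlet spaces over chord-arc domains, *Math. Ann.* (2025).

[Z] A. Zhang, Almost-optimal bulk regularity conditions in the CLT for GβE, arXiv:2610.24211.
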